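\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}

\title[Davenport constants that differ by one]{Non-abelian groups whose large and small Davenport constants differ by one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. The small Davenport constant $\mathsf d(G)$ is the maximal length of a product-one free sequence over $G$, and the large Davenport constant $\mathsf D(G)$ is the maximal length of a minimal product-one sequence. One always has $\mathsf d(G)+1\le\mathsf D(G)$, with equality for abelian groups, and it has been asked whether the inequality is strict for every non-abelian group. We show that it is not. For every prime $p$ we construct infinitely many $p$-groups of nilpotency class two with $\mathsf D(G)=\mathsf d(G)+1$, and we determine both constants for these groups.
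\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be a finite group. A finite unordered sequence over $G$ is a product-one sequence if the product of its terms, taken in a suitable order, is the identity. Two generalizations of the classical Davenport constant are in use. The small Davenport constant $\mathsf d(G)$, which goes back to Olson and White \cite{OW}, is the maximal length of a sequence without a non-empty product-one subsequence. The large Davenport constant $\mathsf D(G)$, introduced by Geroldinger and Grynkiewicz \cite{GG}, is the maximal length of an atom in the monoid of product-one sequences. We refer to \cite{CDG} for their roles in factorization theory and invariant theory. Every finite group satisfies
\begin{equation}\label{basic}
\mathsf d(G)+1\le\mathsf D(G)\,.
\end{equation}
If $G$ is abelian, then equality holds, because deleting a term from an atom leaves a product-one free sequence.

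This argument breaks down for non-abelian groups, where the complement of a product-one subsequence of a product-one sequence need not be product-one. For groups with a cyclic subgroup of index two one has $\mathsf D(G)=\mathsf d(G)+|G'|$ by \cite{GG}, so equality in \eqref{basic} singles out the abelian groups in this class. In general, Grynkiewicz \cite{Gr} proved that $\mathsf D(G)\le\mathsf d(G)+2|G'|-1$. Both constants have been computed for the groups of order less than $32$ in \cite{CDS}, and the computations were continued in \cite{ACDS}. Oh \cite[Section 1]{OhC} notes that no non-abelian group with equality in \eqref{basic} is known, and raises the question whether $\mathsf d(G)+1<\mathsf D(G)$ holds for all finite non-abelian groups.

In this paper we answer the question in the negative. For every prime $p$ there are infinitely many non-abelian $p$-groups $G$ with $\mathsf D(G)=\mathsf d(G)+1$ (Theorem \ref{4.1}). Each of them is obtained from an abelian $p$-group $A$ by adding a bilinear term to the group law, and it has the same two Davenport constants as $A$.

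The groups are defined in Section \ref{3}, where we also determine $\mathsf d(G)$. The main work, done in Section \ref{4}, is to split every product-one sequence of length at least $\mathsf d(G)+2$ into two product-one sequences. Olson's theorem \cite{Ol} allows us to prescribe the product of one part, but leaves an error in $G'$ in the other part. We let the prescribed value depend on how a small set of terms is divided between the two parts. This does not raise the degree in the Chevalley--Warning argument, and it lets us put the error where it can be removed by rearranging terms.

\section{Background on sequences and polynomial functions}\label{2}

For integers $a,b$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Throughout, $p$ is a prime.

\smallskip
\noindent{\bf Abelian $p$-groups.}
For $A\cong\Z/n_1\Z\oplus\ldots\oplus\Z/n_k\Z$, where the $n_i>1$ are powers of $p$, we call $k$ the \emph{rank} of $A$ and set
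\[
\mathsf d^*(A)=\sum_{i=1}^k(n_i-1)\,.
\]
We use three standard facts. Subgroups of $A$ have rank at most $k$. Every generating set of $A$ contains a generating set with at most $k$ elements. The invariants of a subgroup of index $p$ arise from those of $A$ by dividing one $n_i$ by $p$.

\smallskip
\noindent{\bf Sequences.}
A \emph{sequence} over a finite group $G$ is an element $S=g_1\bdot\ldots\bdot g_\ell$ of the free abelian monoid with basis $G$. Its length is $|S|=\ell$, and $g^{[k]}$ denotes the sequence consisting of $k$ copies of $g$. Let $\pi(S)\subset G$ be the set of products of the terms of $S$ in all possible orders. Then $S$ is called
\begin{itemize}
\item a \emph{product-one sequence} if $1_G\in\pi(S)$,
\item \emph{product-one free} if it has no non-empty product-one subsequence, and
\item an \emph{atom} if it is a non-empty product-one sequence which cannot be split into two non-empty product-one sequences.
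\end{itemize}
Thus $\mathsf d(G)$ and $\mathsf D(G)$ are the maximal lengths of product-one free sequences and of atoms, respectively. If $S$ is product-one free and $g\in\pi(S)$, then $S\bdot g^{-1}$ is an atom, which gives \eqref{basic}.

\smallskip
\noindent{\bf Polynomial functions.}
Let $I$ be a finite set. We identify a subset $X\subset I$ with its characteristic vector $(X_i)_{i\in I}$. Every function $F\colon 2^I\to\F_p$ has a unique expansion
\[
F(X)=\sum_{J\subset I}c_J\prod_{i\in J}X_i\,,\qquad\text{where}\quad c_J=\sum_{Y\subset J}(-1)^{|J\setminus Y|}F(Y)\,.
\]
Its \emph{degree} is the largest $|J|$ with $c_J\ne0$, and $\deg0=-\infty$. Clearly $\deg(F_1F_2)\le\deg F_1+\deg F_2$. We write $\ind[\,\cdot\,]$ for the $\F_p$-valued indicator function of a condition. The first lemma is folklore.

\begin{lemma}\label{2.1}
Let $F\colon2^I\to\F_p$ be a function.
\begin{enumerate}
\item If $F(\emptyset)\ne0$ and $\deg F<|I|$, then $F(X)\ne0$ for some non-empty $X\subset I$.
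\item If $F\ne0$ and $X^*\subset I$, then there is an $X\subset I$ with $F(X)\ne0$ and $|X\triangle X^*|\le\deg F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This follows from $c_I=0$.

2. Replacing $X_i$ by $1-X_i$ for all $i\in X^*$ preserves the degree, so we may assume that $X^*=\emptyset$. If $J$ is minimal with $c_J\ne0$, then $F(J)=c_J\ne0$.
\end{proof}

The first item of the next lemma is Olson's argument \cite{Ol}, phrased in terms of degrees (compare \cite{AM}).

\begin{lemma}\label{2.2}
Let $A$ be a finite abelian $p$-group, $f\colon A\to\F_p$ a function, $a_i\in A$ for $i\in I$, and $\sigma(X)=\sum_{i\in X}a_i$.
\begin{enumerate}
\item The function $X\mapsto f(\sigma(X))$ has degree at most $\mathsf d^*(A)$.
\item Let $\Gamma\colon2^I\to A$ be a map such that $\deg\ind[\Gamma(X)=w]\le e$ for all $w\in A$. Then $X\mapsto f(\sigma(X)+\Gamma(X))$ has degree at most $\mathsf d^*(A)+e$. If $\Gamma$ takes its values in $mA$ for a power $m\ge e$ of $p$, then the degree is at most $\mathsf d^*(A)$.
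\item Let $W\subset A$ be a subgroup and $\Gamma(X)=w_0+\sum_iX_iw_i+\sum_{i,j}X_iX_jw_{ij}$ with all coefficients in $W$. Then $\deg\ind[\Gamma(X)=w]\le2\mathsf d^*(W)$ for all $w\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The group algebra $\F_p[A]$ acts on functions by $(T_af)(x)=f(x+a)$. Let $b_1,\ldots,b_k$ be a basis of $A$, with $b_i$ of order $n_i$. The augmentation ideal $\mathfrak a$ is generated by the elements $T_{b_i}-1$, and $(T_{b_i}-1)^{n_i}=0$. Hence $\mathfrak a^{\mathsf d^*(A)+1}=0$. The assertion follows, since $c_J=\big(\prod_{i\in J}(T_{a_i}-1)f\big)(0)$.

2. We have
\[
f(\sigma(X)+\Gamma(X))=f(\sigma(X))+\sum_{w}\ind[\Gamma(X)=w]\cdot\big((T_w-1)f\big)(\sigma(X))\,,
\]
so the first bound follows from 1. If $w=ma$, then $T_w-1=(T_a-1)^m\in\mathfrak a^m$. By the formula for $c_J$, the last factor then has degree at most $\mathsf d^*(A)-m$. This gives the second bound.

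3. Apply 1. to the group $W$, treating the $X_i$ and the $X_iX_j$ as independent variables.
\end{proof}

\section{A family of $p$-groups of class two}\label{3}

\centerline{\it From now on, let $q\ge64$ be a power of $p$, let $t\ge2400$, and set $r=42t$.}

\medskip
Let $\F$ be the field with $p^t$ elements, viewed as a vector space over $\F_p$. We first need an alternating map that takes many values on every large subspace. It is found by a counting argument of the kind used by Olshanskii \cite{Ols} to construct $p$-groups without large abelian subgroups.

\begin{lemma}\label{3.1}
Let $\overline V_1=\F_p^{40t}$. There is an alternating $\F_p$-bilinear map $\omega_1\colon\overline V_1\times\overline V_1\to\F$ such that, for every subspace $L\subset\overline V_1$, the span of $\omega_1(L,L)$
\begin{enumerate}
\item[(a)] equals $\F$ if $\dim L\ge28t$, and
\item[(b)] has codimension at most $6$ if $\dim L\ge10t$.
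\end{enumerate}
\end{lemma}

\begin{proof}
Set $n=40t$ and choose $\omega_1$ uniformly at random. There are at most $\binom njp^{j(n-j)}\le p^{n+j(n-j)}$ subspaces $L$ of dimension $j$, and at most $p^{kt}$ spaces of dimension $k$ of linear forms on $\F$. A given such space annihilates $\omega_1(L,L)$ with probability $p^{-kj(j-1)/2}$. Taking $(j,k)=(28t,1)$ and $(j,k)=(10t,7)$, we see that (a) or (b) fails with probability at most
\[
p^{55t-56t^2}+p^{82t-50t^2}<1\,.\qedhere
\]
\end{proof}

Let $\overline V=\F^2\oplus\overline V_1$, which has dimension $r$ over $\F_p$, and define $\overline\omega\colon\overline V\times\overline V\to\F$ by
\[
\overline\omega\big((x,y,v),(x',y',v')\big)=xy'-x'y+\omega_1(v,v')\,.
\]
Every non-zero linear form $\lambda\colon\F\to\F_p$ makes $\lambda(xy'-x'y)$ a non-degenerate form on $\F^2$. Hence
\begin{equation}\label{radical}
\lambda\big(\overline\omega(v,\overline V)\big)=0\quad\text{implies that}\quad v\in\overline V_1\,.
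\end{equation}
We fix a basis $e_1,\ldots,e_r$ of $\overline V$ whose first $t$ elements span $\F\times\{0\}$, whose next $t$ elements span $\{0\}\times\F$, and whose remaining elements span $\overline V_1$.

Set $K=(q+1)t$, and choose powers $N$ and $M$ of $p$ with
\begin{equation}\label{sizes}
N\ge4Kq^r\qquad\text{and}\qquad M\ge2rN\,.
\end{equation}
Consider the abelian group
\[
A=(\Z/qM\Z)^t\oplus(\Z/N\Z)^{r-t}
\]
with standard basis $a_1,\ldots,a_r$, and set
\[
W=MA\cong(\Z/q\Z)^t\,,\qquad V=A/qA\cong(\Z/q\Z)^r\,.
\]
Note that $W$ lies in $qA$ and in the first summand of $A$. The image of $g\in A$ in $V$ is called the \emph{class} of $g$. We identify $A/pA$ with $\overline V$ via $a_i\mapsto e_i$, and we identify $W/pW$ with $\F$.

Let $\beta\colon A\times A\to W$ be a biadditive map such that $\beta(a_i,a_j)$ is a lift of $\overline\omega(e_i,e_j)$ if $i<j$ and $\overline\omega(e_i,e_j)\ne0$, and $\beta(a_i,a_j)=0$ otherwise. Then $\beta(g,h)$ depends only on the classes of $g$ and $h$. The same holds for the alternating map
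\[
\omega(g,h)=\beta(g,h)-\beta(h,g)\,,
\]
which induces $\overline\omega$ modulo $p$. We define $G$ to be the set $A$ with the multiplication
\[
g*h=g+h+\beta(g,h)\,.
\]
Since $\beta$ vanishes whenever one argument lies in $W$, this is a group with $1_G=0$, and
\begin{equation}\label{product}
g_1*\ldots*g_\ell=\sum_{i}g_i+\sum_{i<j}\beta(g_i,g_j)\,.
\end{equation}
The elements of $qA$ are central in $G$, and multiplication by them is addition. Moreover $g*h=h*g+\omega(g,h)$, so that elements of the same class commute. The values of $\overline\omega$ span $\F$, and hence those of $\omega$ generate $W$. Thus $G$ is a $p$-group of nilpotency class two with $G'=W$.

The upper bound in the next result is of the same type as Dimitrov's bound \cite{Di} in terms of the Loewy length.

\begin{proposition}\label{3.2}\
\begin{enumerate}
\item Let $H$ be an additive subgroup with $pA\subset H\subset A$. Every product-one free sequence over $G$ with all terms in $H$ has length at most $\mathsf d^*(H)$.
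\item We have $\mathsf d(G)=\mathsf d^*(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $g_1,\ldots,g_\ell\in H$ with $\ell>\mathsf d^*(H)$. By \eqref{product}, the product of the $g_i$ with $i\in X$, in increasing order, is $\sum_{i\in X}g_i+\sum_{i<j}X_iX_j\beta(g_i,g_j)$. We have $W\subset(M/p)H$ and $2\mathsf d^*(W)=2t(q-1)\le M/p$. By Lemma \ref{2.2}, the indicator function of the sets $X$ with product $0$ has degree at most $\mathsf d^*(H)$. By Lemma \ref{2.1}.1, there is a non-empty such $X$.

2. By 1., it suffices to show that
\[
a_1^{[qM-1]}\bdot\ldots\bdot a_t^{[qM-1]}\bdot a_{t+1}^{[N-1]}\bdot\ldots\bdot a_r^{[N-1]}
\]
is product-one free. The projection $G\to(\Z/N\Z)^{r-t}$ is a homomorphism, so a product-one subsequence contains no $a_i$ with $i>t$. On $(\Z/qM\Z)^t$ the map $\beta$ vanishes, so the multiplication is the addition. Hence the subsequence is empty.
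\end{proof}

Rearranging a sequence in which terms occur repeatedly produces whole cosets of subgroups generated by commutators. For high powers of a sequence over an arbitrary finite group, this is the content of \cite[Proposition 3.3]{OhII}. We need a version with an explicit number of repetitions.

Let $S$ be a sequence over $G$. A class is \emph{frequent} in $S$ if at least $K$ terms of $S$ belong to it. An ordering of $S$ is \emph{sorted} if the terms of each frequent class are consecutive. Let $W(S)\subset W$ be the subgroup generated by all $\omega(g,h)$, where $g$ and $h$ are terms of $S$ and the class of $g$ is frequent in $S$.

\begin{lemma}\label{3.3}
If $S$ has a sorted ordering whose product lies in $W(S)$, then $S$ is a product-one sequence.
\end{lemma}

\begin{proof}
Since $W(S)$ has rank at most $t$, it is generated by elements $\omega(v_k,h_k)$ with $k\in[1,s]$, where $s\le t$, each $v_k$ is a frequent class, and each $h_k$ is a term of $S$. As $K=qt+t$, we can choose pairwise disjoint blocks $B_1,\ldots,B_s$ of terms, avoiding $h_1,\ldots,h_s$, such that $B_k$ consists of $q$ terms of class $v_k$. Permuting the terms of a frequent class does not change the product of a sorted ordering. So we may assume that each $B_k$ is consecutive. The product of $B_k$ lies in $qA$ and is therefore central. Thus $B_k$ can be moved to any position without changing the total product.

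Now let $m_k\in[0,q-1]$. Place $m_k$ terms of $B_k$ immediately before $h_k$ and the others immediately after it. This adds $m_k\omega(v_k,h_k)$ to the total product, and the resulting segment has the same class as $h_k$. If the same term $h_k$ is used again, we surround that segment in the same way. Hence we can add any element of $W(S)$ to the product, and in particular we can make the product $0$.
\end{proof}

\section{The large Davenport constant}\label{4}

\begin{theorem}\label{4.1}
Every group $G$ constructed in Section \ref{3} satisfies
\[
\mathsf D(G)=\mathsf d(G)+1=t(qM-1)+(r-t)(N-1)+1\,.
\]
In particular, for every prime $p$ there are infinitely many pairwise non-isomorphic non-abelian $p$-groups $G$ with $\mathsf D(G)=\mathsf d(G)+1$.
\end{theorem}

\begin{proof}
Set $d=\mathsf d^*(A)$. By \eqref{basic} and Proposition \ref{3.2}.2, it suffices to show that $\mathsf D(G)\le d+1$. Suppose that $U=g_1\bdot\ldots\bdot g_\ell$ is an atom with $\ell\ge d+2$. We number its terms so that the terms of each class are consecutive, and we set $I=[1,\ell]$. For $X\subset I$, let $U_X$ be the corresponding subsequence and $X^c=I\setminus X$. Let $\varepsilon(X)$ be the product of $U_X$ in increasing order, which is a sorted ordering.

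We choose a set $E\subset I$ as follows. From a class containing $n$ terms of $U$, we take $\min\{n,2K\}$ of these terms. Then $|E|\le2Kq^r\le N/2$ by \eqref{sizes}.

\begin{itemize}
\item[{\bf A1.}] The sequence $U_{E^c}$ is product-one free.
\end{itemize}

\begin{proof}[Proof of {\bf A1}]
Suppose that $U_Y$ is a product-one sequence with $\emptyset\ne Y\subset E^c$, and set $X=Y^c\supset E$. The sequences $U_X$ and $U$ meet the same classes and have the same frequent classes, whence $W(U_X)=W(U)$. All terms of $U_Y$ have frequent classes. Modulo the central subgroup $W(U)$, a term with a frequent class commutes with all terms of $U$.

Start with an ordering of $U$ whose product is $0$. Without changing the product modulo $W(U)$, we can move the terms of $U_Y$ to the end, in an order with product $0$, and then gather the remaining terms of each frequent class. This gives a sorted ordering of $U_X$ with product in $W(U_X)$. By Lemma \ref{3.3}, $U_X$ is a product-one sequence, which is impossible because $U$ is an atom.
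\end{proof}

\begin{itemize}
\item[{\bf A2.}] There are classes $v_1,\ldots,v_r$, each containing $2K$ terms of $U_E$, whose images form a basis of $\overline V$.
\end{itemize}

\begin{proof}[Proof of {\bf A2}]
Otherwise all terms of $U_{E^c}$ lie in an additive subgroup $H\subset A$ of index $p$. By {\bf A1} and Proposition \ref{3.2}.1, we obtain that
\[
\ell\le\mathsf d^*(H)+|E|\le d-(N-N/p)+N/2\le d\,,
\]
a contradiction.
\end{proof}

For $P\subset E$, let $P'=E\setminus P$. Let $V_P\subset V$ be the subgroup generated by those $v_i$ that are frequent in $U_P$, and let $W_P\subset W$ be the subgroup generated by $\omega(V_P,V_P)$. Each $v_i$ is frequent in $U_P$ or in $U_{P'}$, so $V_P+V_{P'}=V$. Furthermore,
\begin{equation}\label{contained}
W_P\subset W(U_X)\qquad\text{for all $X\subset I$ with $X\cap E=P$.}
\end{equation}
We call $P$ \emph{balanced} if $W_P\ne W$ and $W_{P'}\ne W$.

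\begin{itemize}
\item[{\bf A3.}] If $P$ is balanced, then $V_P$ and $V_{P'}$ are non-zero, and $W/W_P$ and $W/W_{P'}$ have rank at most $6$.
\end{itemize}

\begin{proof}[Proof of {\bf A3}]
Let $\overline V_P$ be the image of $V_P$ in $\overline V$. The rank of $W/W_P$ is the codimension in $\F$ of the span of $\overline\omega(\overline V_P,\overline V_P)$. Since $W_{P'}\ne W$, Lemma \ref{3.1}(a) gives $\dim(\overline V_{P'}\cap\overline V_1)<28t$, whence $\dim\overline V_{P'}<30t$. Therefore $\dim\overline V_P>12t$ and $\dim(\overline V_P\cap\overline V_1)>10t$, and Lemma \ref{3.1}(b) applies. The assertions for $P'$ follow by symmetry.
\end{proof}

For balanced $P$ we next enlarge $W_P$. We set
\[
\rho=(t+12q+1)M\qquad\text{and}\qquad\tau=2\rho+M\,,
\]
and we use the duality between subgroups of $W$ and subgroups of $\widehat W=\Hom(W,\Z/q\Z)$. For $\lambda\in\widehat W$, let
\[
O(P,\lambda)=\big\{i\in E^c\mid\lambda\big(\omega(g_i,V_P)\big)\ne0\big\}\,.
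\]
Let $\Lambda_P\subset\widehat W$ be the subgroup generated by all $\lambda$ with
\[
\lambda(W_P)=0\qquad\text{and}\qquad|O(P,\lambda)|\le\tau\,,
\]
and let $W_P^+=\bigcap_{\lambda\in\Lambda_P}\ker\lambda$. Then $W_P\subset W_P^+$.

\begin{itemize}
\item[{\bf A4.}] If $P$ is balanced, then $W_P^++W_{P'}^+=W$.
\end{itemize}

\begin{proof}[Proof of {\bf A4}]
Otherwise $\Lambda_P\cap\Lambda_{P'}$ contains an element $\lambda$ of order $p$. The annihilator of $W_P$ has rank at most $6$ by {\bf A3}. So $\Lambda_P$ is generated by at most six of its defining generators, and it follows that $|O(P,\lambda)|\le6\tau$. Likewise $|O(P',\lambda)|\le6\tau$.

If $i\in E^c$ lies in neither of these two sets, then $\lambda(\omega(g_i,V))=0$. Since $\lambda$ has order $p$, it induces a non-zero linear form on $W/pW=\F$. By \eqref{radical}, $g_i$ lies in the preimage $H\subset A$ of $\overline V_1$. This subgroup is generated by $pA$ and $a_{2t+1},\ldots,a_r$, whence $\mathsf d^*(H)\le tqM/2+rN$. By {\bf A1} and Proposition \ref{3.2}.1,
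\[
|E^c|\le12\tau+\mathsf d^*(H)\le(24t+288q+37+tq/2)M\,.
\]
On the other hand, $|E^c|\ge d-N/2\ge(tq-1)M$. Thus $tq/2\le24t+288q+38$. As $q\ge64$, we have $24t\le3tq/8$, and so $300q\le tq/8\le288q+38$. This is a contradiction.
\end{proof}

For every $P\subset E$ we now choose an endomorphism $\theta_P$ of $W$.
\begin{itemize}
\item If $W_{P'}=W$, let $\theta_P=0$.
\item If $W_{P'}\ne W$ and $W_P=W$, let $\theta_P$ be the identity.
\item If $P$ is balanced, choose $\theta_P$ such that
\begin{equation}\label{theta}
\theta_P(w)\in W_P^+\quad\text{and}\quad w-\theta_P(w)\in W_{P'}^+\qquad\text{for all }w\in W\,.
\end{equation}
This is possible by {\bf A4}: decompose each element of a basis of the free $\Z/q\Z$-module $W$, and extend linearly.
\end{itemize}
By {\bf A2} we have $W_E=W$, and hence $\theta_\emptyset=0$.

Set $\sigma(X)=\sum_{i\in X}g_i$ and $Q(X)=\sum_{i<j}X_iX_j\beta(g_i,g_j)$, so that $\varepsilon(X)=\sigma(X)+Q(X)$. Since $U$ is a product-one sequence, \eqref{product} shows that $\sigma(I)\in W$. Therefore
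\[
c(X)=\varepsilon(X)+\varepsilon(X^c)=\sigma(I)+Q(X)+Q(X^c)
\]
is a polynomial of degree at most two with coefficients in $W$. We define
\[
\Phi(X)=\varepsilon(X)-\theta_{X\cap E}\big(c(X)\big)=\sigma(X)+\Gamma(X)\,,
\]
where $\Gamma(X)=Q(X)-\theta_{X\cap E}(c(X))\in W$. For $w\in W$ we have
\[
\ind[\Gamma(X)=w]=\sum_{P\subset E}\ind[X\cap E=P]\cdot\ind\big[Q(X)-\theta_P(c(X))=w\big]\,.
\]
By Lemma \ref{2.2}.3, this function has degree at most $|E|+2t(q-1)\le N$. Since $W=MA$ and $N\le M$, Lemma \ref{2.2}.2 shows that $\ind[\Phi(X)=0]$ has degree at most $d$.

We have $\Phi(\emptyset)=0$ and $\ell-1>d$. So Lemma \ref{2.1}.1, applied to the subsets of $[1,\ell-1]$, yields a set $X$ with
\[
\emptyset\ne X\ne I\qquad\text{and}\qquad\Phi(X)=0\,.
\]
Set $P=X\cap E$. Then $\varepsilon(X)=\theta_P(c(X))$ and $\varepsilon(X^c)=c(X)-\theta_P(c(X))$.

\medskip
\noindent CASE 1: $P$ is not balanced.

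If $W_{P'}=W$, then $\varepsilon(X)=0$, and $\varepsilon(X^c)\in W=W(U_{X^c})$ by \eqref{contained}. Otherwise $\varepsilon(X^c)=0$ and $\varepsilon(X)\in W=W(U_X)$. In either case Lemma \ref{3.3} shows that $U_X$ and $U_{X^c}$ are both product-one sequences, a contradiction.

\medskip
\noindent CASE 2: $P$ is balanced.

We first replace $X$ by a set which divides the large classes nearly evenly. Let $W_0=W_P\cap W_{P'}$. By {\bf A3}, the group $W/W_0$ has rank at most $12$. We have $A/W_0=B\oplus(\Z/N\Z)^{r-t}$, where $B=(\Z/qM\Z)^t/W_0$ has rank at most $t$ and exponent at most $qM$. Since $MB=W/W_0$, at most $12$ invariants of $B$ exceed $M$. Hence
\[
\mathsf d^*(A/W_0)+N\le tM+12qM+rN\le\rho\,.
\]
By Lemma \ref{2.2}.2, applied to the group $A/W_0$, the function
\[
Z\mapsto\ind[\Phi(P\cup Z)\in W_0]\qquad(Z\subset E^c)
\]
has degree at most $\rho$. It does not vanish at $Z=X\setminus E$.

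Choose $Z^*\subset E^c$ so that it contains half of the indices of $E^c$ in each class, rounded down. By Lemma \ref{2.1}.2, there is a set $Z\subset E^c$ such that $Y=P\cup Z$ satisfies
\[
\Phi(Y)\in W_0\qquad\text{and}\qquad|Z\triangle Z^*|\le\rho\,.
\]
Now $\varepsilon(Y)=\theta_P(c(Y))+\Phi(Y)$ and $\varepsilon(Y^c)=c(Y)-\theta_P(c(Y))-\Phi(Y)$. By \eqref{theta} and $W_0\subset W_P^+\cap W_{P'}^+$, we obtain that
\begin{equation}\label{errors}
\varepsilon(Y)\in W_P^+\qquad\text{and}\qquad\varepsilon(Y^c)\in W_{P'}^+\,.
\end{equation}

We claim that $W_P^+\subset W(U_Y)$. By duality, we have to show that every $\lambda\in\widehat W$ which annihilates $W(U_Y)$ belongs to $\Lambda_P$. By \eqref{contained}, such a $\lambda$ annihilates $W_P$. Set $O=O(P,\lambda)$. The group $V_P$ is generated by classes of terms of $U_Y$, so $\lambda(\omega(v,V_P))=0$ for every class $v$ that is frequent in $U_Y$. Thus no index in $O$ belongs to such a class, and $|Z\cap O|\le Kq^r$. On the other hand, whether an index of $E^c$ lies in $O$ depends only on its class, whence $|Z^*\cap O|\ge(|O|-q^r)/2$. It follows that
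\[
|O|\le2\rho+(2K+1)q^r\le\tau\,.
\]
Therefore $\lambda\in\Lambda_P$, which proves the claim.

The set $E^c\setminus Z^*$ contains at least half of the indices of $E^c$ in each class, and it differs from $E^c\setminus Z$ in at most $\rho$ elements. So the same argument gives $W_{P'}^+\subset W(U_{Y^c})$. By \eqref{errors} and Lemma \ref{3.3}, both $U_Y$ and $U_{Y^c}$ are product-one sequences. They are non-empty because $V_P$ and $V_{P'}$ are non-zero. This contradicts the assumption that $U$ is an atom.

\medskip
Thus $\mathsf D(G)=d+1$. Since $M$ can be taken arbitrarily large, we obtain infinitely many groups for each $p$.
\end{proof}

\begin{remark}\label{4.2}
The summand $\overline V_1$ cannot be omitted. Carry out the construction with $\overline V=\F^2$ and $r=2t$. The proof of Proposition \ref{3.2} still gives $\mathsf d(G)=\mathsf d^*(A)$. Set $w=\omega(a_1,a_{t+1})\ne0$ and
\begin{align*}
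S_1&=a_1^{[qM-1]}\bdot\ldots\bdot a_t^{[qM-1]}\bdot(a_1+\ldots+a_t)\,,\\
S_2&=a_{t+1}^{[N-1]}\bdot\ldots\bdot a_{2t}^{[N-1]}\bdot(a_{t+1}+\ldots+a_{2t}+w)\,.
\end{align*}
Then $\pi(S_1)=\{0\}$ and $\pi(S_2)=\{w\}$. Order $S_1$ so that it ends in $a_1$, follow it by an ordering of $S_2$ that starts with $a_{t+1}$, and interchange these two terms. The resulting product is $0$.

Projecting to $(\Z/N\Z)^t$, we see that in any splitting of $S_1\bdot S_2$ into two product-one sequences, one part contains all of $S_2$. The other part is then empty or equal to $S_1$, and the latter is impossible because $w\ne0$. Hence $S_1\bdot S_2$ is an atom of length $\mathsf d(G)+2$.
\end{remark}

The groups in Theorem \ref{4.1} are very large, and we have not tried to optimize the parameters. The smallest order of a non-abelian group with $\mathsf D(G)=\mathsf d(G)+1$ remains unknown.

\end{document}
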